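\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\RR{\mathbb R}
\def\cD{\mathcal D}\def\cH{\mathcal H}\def\cJ{\mathcal J}\def\cK{\mathcal K}
\def\cM{\mathcal M}\def\cO{\mathcal O}\def\cR{\mathcal R}\def\cT{\mathcal T}
\def\tA{\widetilde A}
\def\bd{\partial\Omega}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{\bf Non-tangential limits and area integrals of Dunkl harmonic functions in rough domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
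\noindent
Let $\Omega$ be a uniform domain which satisfies a capacity density condition and is invariant under a finite reflection group. Invariant Lipschitz and non-tangentially accessible domains are examples. For any Dunkl harmonic function in $\Omega$, we prove that non-tangential convergence, one-sided non-tangential boundedness and finiteness of the area integral are equivalent almost everywhere on invariant boundary sets. On arbitrary sets the equivalence holds once a reflection term is included, and an example shows that this term cannot be left out. We also prove the corresponding two-sided $L^p$ inequalities for all $0<p<\infty$ and all $A_\infty$ weights, invariant or not.

\medskip\noindent
{\bf 2020 MS Classification:} 31B25 (Primary), 42B25, 51F15 (Secondary)
\end{abstract}

\section{Introduction and main results}

{\bf 1.1.}\quad For a harmonic function in a half-space, three properties of a boundary point agree almost everywhere: the non-tangential limit exists, the function is bounded in a cone, and Lusin's area integral is finite. This is due to Calder\'on \cite{Cal} and Stein \cite{St}, after work of Privalov, Marcinkiewicz, Zygmund and Spencer in the plane. Carleson \cite{Car} showed that a one-sided bound is enough. The theory was carried to Lipschitz domains by Hunt and Wheeden \cite{HW}, and to non-tangentially accessible (NTA) domains by Jerison and Kenig \cite{JK}. Its quantitative form compares the $L^p$ norms of the area integral and the non-tangential maximal function \cite{BG,FS,DJK}. One of these inequalities is proved in \cite{AHMT} for uniform domains with the capacity density condition.

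Jiu and Li \cite{JL} studied the Dunkl Laplacian of a reflection group $G$ in the upper half-space. On a $G$-invariant boundary set, they proved that non-tangential convergence and boundedness are equivalent and imply finiteness of an area integral. They obtained the converse when the function is $G$-invariant or $G=Z_2^d$. In their Remarks 1.4(c) and (e) they ask about non-invariant sets, and about Lipschitz and NTA domains.

The closest later work is that of Chen, Han, Han, Li and Wu \cite{CHHLW}, again in the half-space. For a function which is non-tangentially bounded on an arbitrary set, they characterize finiteness of the area integral of the full energy by a square integrability condition on the reflected values. They also show that this integral may diverge where the function converges. The first version of their paper bounds the area integral of a Poisson integral by a maximal function in $L^p$, $0<p<2$. It also describes global inequalities of Jiu, whose converse half again requires an invariant function or $G=Z_2^d$.

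We prove the local and the $L^p$ theorems in a class of domains larger than the NTA class. No symmetry is required of the function, the boundary set or the weight.

\vskip .15in
{\bf 1.2.}\quad Let $R\subset\RR^n$, $n\ge2$, be a root system, not necessarily spanning, with $|\alpha|^2=2$ for $\alpha\in R$. Let $R_+$ be a positive subsystem, $G$ the group generated by the reflections $\sigma_\alpha$, and $\kappa\ge0$ a multiplicity function. ``Invariant'' means $G$-invariant, and $\sigma f=f\circ\sigma$. Put
$$
d_\alpha f=\frac{f-\sigma_\alpha f}{\ip\alpha x},\qquad
D_j=\partial_j+\sum_{\alpha\in R_+}\kappa(\alpha)\alpha_jd_\alpha,\qquad
dm=W\,dx,\quad W=\prod_{\alpha\in R_+}|\ip\alpha x|^{2\kappa(\alpha)}.
$$
A real $C^2$ function $u$ on an invariant open set is {\it $\kappa$-harmonic} if $\Delta_\kappa u=0$, where
\begin{equation}\label{lap}
\Delta_\kappa u=\sum_jD_j^2u=Lu-2\sum_{\alpha\in R_+}\kappa(\alpha)\frac{d_\alpha u}{\ip\alpha x},\qquad
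L=\Delta+2\sum_{\alpha\in R_+}\kappa(\alpha)\frac{\ip\alpha\nabla}{\ip\alpha x}.
\end{equation}
For such $u$ one has $\Delta_\kappa u^2=2|\cD u|^2$, with $\cD u=\big(\nabla u,(\sqrt{\kappa(\alpha)}\,d_\alpha u)_{\alpha\in R_+}\big)$.

For a domain $\Omega$ write $\delta(x)=\dist(x,\RR^n\setminus\Omega)$ and $Q(\xi,r)=B(\xi,r)\cap\bd$. Let $\cO(x,r)=\bigcup_{\sigma\in G}B(\sigma x,r)$.

\begin{definition}\label{adm}
An invariant domain $\Omega$, which is bounded or has unbounded boundary, is called admissible if for some $M\ge1$ the following conditions hold.

{\rm(a)} Any $x,y\in\Omega$ are joined by a curve of length at most $M|x-y|$, each point $z$ of which is within arc length $M\delta(z)$ of an endpoint.

{\rm(b)} If $\xi\in\bd$, $0<r<\diam\Omega$, and $\varphi$ is an invariant Lipschitz function supported in $\cO(\xi,2r)$ with $\varphi\ge1$ on $\overline{B(\xi,r)}\setminus\Omega$, then $Mr^2\int|\nabla\varphi|^2dm\ge m(B(\xi,r))$.
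\end{definition}

Fix an invariant continuous function $g$ on $U=\{\delta<r_0\}$ which vanishes off $\Omega$ and is positive and $\kappa$-harmonic in $\Omega\cap U$. Here $r_0=\infty$ if $\Omega$ is unbounded. This function plays the part of the Green function. The {\it harmonic measure} $\omega$ on $\bd$ is defined by
\begin{equation}\label{riesz}
\int\varphi\,d\omega=-\int_\Omega\nabla g\cdot\nabla\varphi\,dm
\end{equation}
for Lipschitz $\varphi$ with compact support in $U$. Proposition \ref{hm} shows that $g$ and $\omega$ exist. ``Almost every'' refers to $\omega$.

{\bf Examples.}\quad {\bf 1.} In the setting of \cite{JL}, $\Omega=\RR^d\times(0,\infty)$ and $R\subset\RR^d$. Here $g(x,y)=y$ and $d\omega=W(x)\,dx$.

{\bf 2.} Every bounded invariant NTA domain is admissible, and $\omega$ has the same null sets as classical harmonic measure (Proposition \ref{nta}). In a Lipschitz domain these are the sets of surface measure zero \cite{Da}.

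{\bf 3.} An admissible domain need not have exterior points near its boundary. Section 7 uses a disc with two Cantor sets removed.

\vskip .15in
{\bf 1.3. Main results.}\quad For $a>1$ and $0<h\le\infty$ let
$$
\Gamma_a^h(\xi)=\{x\in\Omega:\ |x-\xi|<a\delta(x),\ |x-\xi|<h\},\qquad
d\nu(x)=\frac{dm(x)}{m(B(x,\delta(x)))}.
$$
The part of the energy which comes from distant walls is
$$
(\cJ u)^2(x)=\sum_{\alpha\in R_+:\ |\ip\alpha x|>4\delta(x)}\kappa(\alpha)(d_\alpha u)^2(x).
$$
Define
$$
N_a^hu(\xi)=\sup_{\Gamma_a^h(\xi)}|u|,\qquad
A_a^hu(\xi)=\Big(\int_{\Gamma_a^h(\xi)}\delta^2|\cD u|^2d\nu\Big)^{1/2}.
$$
Define $\tA_a^hu$ and $J_a^hu$ like $A_a^hu$, with $\nabla u$ and $\cJ u$ respectively in place of $\cD u$. We omit $h$ when $h=\infty$.

We write $Au(\xi)<\infty$ if $A_a^hu(\xi)<\infty$ for some $a$ and $h$, and likewise for $\tA$ and $J$. Non-tangential bounds also refer to some $\Gamma_a^h(\xi)$. Non-tangential limits are finite and refer to all apertures.

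\begin{theorem}\label{t-inv}
Let $\Omega$ be admissible, $u$ $\kappa$-harmonic in $\Omega$, and $E\subset\bd$ measurable and invariant. If one of the following properties holds at almost every $\xi\in E$, then so do the others:

{\rm(i)} $u$ has a non-tangential limit at $\xi$;

{\rm(ii)} $u$ is non-tangentially bounded at $\xi$;

{\rm(iii)} $u$ is non-tangentially bounded below at $\xi$;

{\rm(iv)} $Au(\xi)<\infty$;

{\rm(v)} $\tA u(\xi)<\infty$.
\end{theorem}

We deduce this from a statement about arbitrary sets.

\begin{theorem}\label{t-gen}
Let $\Omega$ be admissible, $u$ $\kappa$-harmonic in $\Omega$, and $E\subset\bd$ any measurable set. If one of the following properties holds at almost every $\xi\in E$, then so do the others:

{\rm(i)} $u$ has a non-tangential limit at $\xi$, and $Ju(\xi)<\infty$;

{\rm(ii)} $u$ is non-tangentially bounded below at $\xi$, and $Ju(\xi)<\infty$;

{\rm(iii)} $Au(\xi)<\infty$.
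\end{theorem}

A doubling measure $\mu$ on $\bd$ belongs to $A_\infty(\omega)$ if there are $C,\theta>0$ such that $\mu(E)/\mu(Q)\le C(\omega(E)/\omega(Q))^\theta$ for all Borel sets $E\subset Q=Q(\xi,r)$.

\begin{theorem}\label{t-lp}
Let $\Omega$ be admissible, $\mu\in A_\infty(\omega)$, $0<p<\infty$ and $a>1$. For all $\kappa$-harmonic $u$ in $\Omega$,
$$
\|A_au\|_{L^p(\mu)}\asymp\inf_{c\in\RR}\|N_a(u-c)\|_{L^p(\mu)}+\|J_au\|_{L^p(\mu)}.
$$
If $\mu$ is invariant, in particular if $\mu=\omega$, then
$$
\|A_au\|_{L^p(\mu)}\asymp\|\tA_au\|_{L^p(\mu)}\asymp\inf_{c\in\RR}\|N_a(u-c)\|_{L^p(\mu)}.
$$
The constants do not depend on $u$, and no norm is assumed finite in advance.
\end{theorem}

Let $S_{a,h}u$ be the area integral of \cite{JL}, which is defined by Dunkl translation.

\begin{corollary}\label{c-half}
In the half-space, for every $G$, finiteness of some $S_{a,h}u(\xi)$ may be added to the list in Theorem \ref{t-inv}. On an arbitrary measurable set it implies non-tangential convergence almost everywhere. For $p$ and $\mu$ as above,
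$\inf_c\|N_2(u-c)\|_{L^p(\mu)}\le C\|S_{a,\infty}u\|_{L^p(\mu)}$,
and the reverse inequality holds if $\mu$ is invariant.
\end{corollary}

Although $\Delta_\kappa$ couples a ball with all its reflected images, its null solutions obey the classical interior estimates on each ball separately. This is what lets us work without symmetry.

\begin{theorem}\label{t-int}
If $u$ is $\kappa$-harmonic in $\cO(x,r)$ and $k\ge0$, then
$$
r^{2k}|\nabla^ku(x)|^2\le\frac{C}{m(B(x,r))}\int_{B(x,r)}u^2\,dm,\qquad C=C(n,k,R,\kappa).
$$
\end{theorem}

Finally, the reflection term in Theorem \ref{t-gen} is needed. The example in \cite{CHHLW} shows this for (i). The next result shows it for (ii), and shows that $A$ cannot be replaced by $\tA$ in (iii).

\begin{theorem}\label{t-ex}
Let $n=2$, $G=Z_2$ and $\kappa=1$. There are a bounded admissible domain, a compact set $E\subset\bd$ with $\omega(E)>0$, and a $\kappa$-harmonic $u$ with the following properties. At every $\xi\in E$ one has $\tA_a^1u(\xi)<\infty$ for all $a$, while $u\to+\infty$ non-tangentially.
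\end{theorem}

\vskip .1in
{\bf 1.4. Remarks.}\quad (a) In the half-space and for non-tangentially bounded $u$, a criterion for $Au<\infty$ of the kind in Theorem \ref{t-gen} is due to \cite{CHHLW}. Here two-sided boundedness is a conclusion, and the domain is general.

(b) We do not assume that the walls $\alpha^\perp$ are $\omega$-null. All estimates are uniform up to the walls, where the reflection terms are not of lower order.

(c) Several ideas are borrowed. Regarding $(u\circ\sigma)_{\sigma\in G}$ as one vector is the chamber lifting of \cite{HLLSW}. The elimination in Section 3 is the Artin--Rees argument for filtered modules. Proposition \ref{hm} is of known type \cite{JK,AH,KM}, and our proof of its lower bound follows an idea from nonlinear potential theory (cf.\ \cite{EL}). Integration by parts against the Green function with a sawtooth cut-off appears in \cite{AHMT}. The change of aperture is from \cite{FS,CMS}, and the good-$\lambda$ method is from \cite{BG}.

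\medskip
Section 2 recalls known facts, and Section 3 proves Theorem \ref{t-int}. Section 4 treats harmonic measure and cones. Theorems \ref{t-inv} and \ref{t-gen} are proved in Section 5, Theorem \ref{t-lp} and the corollary in Section 6, and Theorem \ref{t-ex} in Section 7.

The letters $c,C$ denote positive constants which may change. When $\Omega$ is bounded, the radii of all balls on which $g$ is used are understood to be smaller than a constant depending on $\Omega$ and $r_0$.

\section{Some facts from Dunkl theory and potential theory}

\subsection{The Dunkl operators}

We refer to \cite{Ro}. The $D_j$ commute and are skew-symmetric in $L^2(m)$. The operator $\Delta_\kappa$ commutes with $G$, and $m$ is doubling. Every $\kappa$-harmonic function is smooth \cite[Proposition 3.5]{JL}. The product rule is
\begin{equation}\label{leib}
D_j(pf)=pD_jf+(\partial_jp)f+\sum_{\alpha\in R_+}\kappa(\alpha)\alpha_j(d_\alpha p)\,\sigma_\alpha f.
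\end{equation}
For smooth $f$ and compactly supported Lipschitz $\varphi$, integration by parts in (\ref{lap}) gives
\begin{equation}\label{weak}
\int\varphi\,\Delta_\kappa f\,dm=-\int\cD f\cdot\cD\varphi\,dm.
\end{equation}
The Dunkl kernel satisfies $|\nabla_x^kE_\kappa(x,i\xi)|\le C|\xi|^k$. Hence the inversion and Plancherel theorems give, for $l$ large in terms of $k$,
\begin{equation}\label{sob}
\sup|\nabla^kf|\le C\|(1-\Delta_\kappa)^lf\|_{L^2(m)},\qquad f\in C_c^\infty(\RR^n).
\end{equation}

\subsection{Invariant solutions}

Invariant functions are the same as functions on a closed Weyl chamber, and the sets $\cO(x,r)$ correspond to the balls of the chamber. These balls are convex and $W$ is log-concave on them. So they satisfy the $L^2(m)$ Poincar\'e inequality with constant $Cr$ \cite{FNT}. The potential theory of complete doubling spaces with a Poincar\'e inequality therefore applies to the chamber.

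By a {\it solution} we mean a continuous invariant $f$ of locally finite energy such that $\int\nabla f\cdot\nabla\varphi\,dm=0$ for all compactly supported Lipschitz $\varphi$. This is the weak form of $Lf=0$. We use the following facts from \cite{BB} and, for the last one, \cite{BMS}.

\begin{itemize}
\item[(P1)] In a bounded invariant open set, the Dirichlet problem with data of finite energy is solvable and the comparison principle holds. An invariant $\varphi$ with zero boundary values on $\cO(x,r)$ satisfies $\int\varphi^2dm\le Cr^2\int|\nabla\varphi|^2dm$.
\item[(P2)] A solution $f\ge0$ in $\cO(x,2r)$ satisfies $\sup_{B(x,r)}f\le C\inf_{B(x,r)}f$.
\item[(P3)] Continuous Dirichlet data are attained at every boundary point where the capacity condition (b) holds. There is $\beta>0$ with the following property. If $\xi\in\bd$, and $f\ge0$ is continuous in $\cO(\xi,2r)$, vanishes off $\Omega$ and is a solution in $\Omega\cap\cO(\xi,2r)$, then $\sup_{B(\xi,s)}f\le C(s/r)^\beta\sup_{B(\xi,r)}f$ for $s<r$.
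\end{itemize}

\subsection{Curves in an admissible domain}

Condition (a) provides $M_1$ and, for $\xi\in\bd$ and $0<r<\diam\Omega$, a point $x_{\xi,r}\in B(\xi,r)$ with $\delta(x_{\xi,r})\ge r/M_1$.

\begin{lemma}\label{curve}
Let $\varrho$ be $1$-Lipschitz and $a\ge1$, and suppose $\varrho\le a\delta$ at $x,y\in\Omega$. Put $\delta_0=\min\{\delta(x),\delta(y)\}$. On the curve $\gamma$ of Definition \ref{adm}{\rm(a)} we have $\varrho\le3Ma\delta$ and $\delta\ge\delta_0/3M$. Moreover $\int_\gamma\delta^{-1}ds\le C\log(1+|x-y|/\delta_0)$.
\end{lemma}

\begin{proof}
If $z\in\gamma$ is at arc length $t$ from the nearer endpoint, say $x$, then $\delta(x)+t\le\delta(z)+2t\le3M\delta(z)$. All three assertions follow.
\end{proof}

\section{The proof of Theorem \ref{t-int}}

{\it Step 1: choice of a scale.} Let $\theta>0$ be small, and let $V_j$ be the span of the roots with $|\ip\alpha x|\le\theta^jr$. These spaces decrease, so $V_j=V_{j+1}=:V$ for some $1\le j\le n+1$. Dilations preserve $\kappa$-harmonicity, so we may assume $\theta^jr=10$.

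Let $R_0=R\cap V$, let $z$ be the projection of $x$ on $V^\perp$, and put $B=B(z,1)$. Since $V=V_{j+1}$, we have $|x-z|\le C\theta\le1/4$ if $\theta=\theta(R)$ is small. So $B\subset B(x,r)$, and the two radii are comparable. For $\alpha\notin R_0$ we have $|\ip\alpha x|>10$. Hence on $B$ the functions $q_\alpha=1/\ip\alpha\cdot$ satisfy $|q_\alpha|\le1$ and $|q_\alpha|\asymp|q_\alpha(x)|$.

Let $G_0$, $m_0$, $T_j$ and $\Delta_0=\sum T_j^2$ be the group, measure, Dunkl operators and Laplacian of $(R_0,\kappa|_{R_0})$. The ball $B$ is $G_0$-invariant. Translation by $z$ preserves $m_0$ and the $T_j$. By doubling it suffices to prove
\begin{equation}\label{goal}
|\nabla^ku(x)|\le C\|u\|_{L^2(B,m_0)}
\end{equation}
with $C$ independent of $z$. There are only finitely many possible $R_0$.

\medskip
{\it Step 2: elimination of the other balls.} Let $\cR$ be the algebra generated by $1$ and the $q_\alpha$, $\alpha\notin R_0$. It is stable under $G_0$ and the $\partial_j$. It is also stable under $d_\beta$ for $\beta\in R_0$, because $d_\beta q_\alpha=-\ip\alpha\beta q_\alpha q_{\sigma_\beta\alpha}$.

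Let $\cH^k$ be the span of the operators $pT_{j_1}\cdots T_{j_i}\sigma$ with $p\in\cR$, $i\le k$ and $\sigma\in G_0$. By (\ref{leib}), $[T_j,p]\in\cH^0$. So $\cH=\bigcup\cH^k$ is a filtered algebra. Since $\Delta_0$ commutes with $G_0$ and the $T_j$,
\begin{equation}\label{comm}
[\Delta_0,\cH^k]\subset\cH^{k+1}.
\end{equation}

The vector field $b=\sum_{\alpha\in R_+\setminus R_0}\kappa(\alpha)q_\alpha\alpha$ is $G_0$-equivariant. So $\ip b\beta$ is odd under $\sigma_\beta$ for $\beta\in R_0$, and
$$
\ip b\nabla=\sum_jb_jT_j-\frac12\sum_{\beta\in R_+\cap R_0}\kappa(\beta)\big(d_\beta\ip b\beta\big)(1-\sigma_\beta)\in\cH^1.
$$
By (\ref{lap}) there is therefore $P_0\in\cH^1$ such that the functions $e_\tau=u\circ\tau$, $\tau\in G$, satisfy on $B$
\begin{equation}\label{sys}
(\Delta_0+P_0)e_\tau+2\sum_{\alpha\in R_+\setminus R_0}\kappa(\alpha)q_\alpha^2\,e_{\tau\sigma_\alpha}=0.
\end{equation}

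Now let $\cM$ be the abstract left $\cH$-module with generators $e_\tau$ and relations (\ref{sys}). Put $\cM^k=\sum_\tau\cH^ke_\tau$, $\cM^{-1}=0$ and $e=e_{\rm id}$. By (\ref{comm}) and (\ref{sys}), $\Delta_0\cM^k\subset\cM^{k+1}$. Thus $\Delta_0^\ell e\in\cM^\ell$ for every $\ell$.

The space $\bigoplus_k\cM^k/\cM^{k-1}$ is a module over the commutative Noetherian ring $\cR[X_1,\dots,X_n]$, with $X_j$ acting as $T_j$. It is generated by the finitely many classes of the $\sigma e_\tau$. Hence its submodule $\bigoplus_k(\cH e\cap\cM^k)/(\cH e\cap\cM^{k-1})$ is generated by the classes of finitely many elements $P_ie$. Choose $k_0$ with all $P_i\in\cH^{k_0}$. Induction on $k$ gives
$$
\cH e\cap\cM^k\subset\cH^{k+k_0}e.
$$
With $\ell=k_0+1$ we get $\Delta_0^\ell e=Pe$ for some $P\in\cH^{2\ell-1}$. The homomorphism $e_\tau\mapsto(u\circ\tau)|_B$ now gives
\begin{equation}\label{scalar}
\Delta_0^\ell u=Pu\quad\hbox{on }B.
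\end{equation}
The operator $P$ does not depend on $u$ or $z$. Every element of $\cR$ is bounded on $B$ independently of $z$.

\medskip
{\it Step 3: energy estimates.} Take $\zeta\in C_c^\infty(B)$, radial about $z$, with $0\le\zeta\le1$ and $\zeta=1$ on $B(z,1/2)$. Put $\|f\|_l^2=\int_B\zeta^{2l}|f|^2dm_0$. Let $T^kf$ be the array of all $T_{j_1}\cdots T_{j_k}f$. Since $\zeta$ is $G_0$-invariant, integrating by parts once and twice gives
\begin{align*}
\|Tf\|_{l+1}^2&\le\|f\|_l\big(\|\Delta_0f\|_{l+2}+C\|Tf\|_{l+1}\big),\\
\|T^2f\|_{l+2}^2&\le\|\Delta_0f\|_{l+2}^2+C\|Tf\|_{l+1}\|T^2f\|_{l+2}.
\end{align*}
Let $a_k=\|T^ku\|_k$. The first inequality gives $a_k\le\varepsilon a_{k+1}+C_\varepsilon a_{k-1}$. By induction, $a_i\le\varepsilon a_k+C_\varepsilon a_0$ for $i<k$.

For $k\ge2\ell$, apply the second inequality $\ell$ times and then use (\ref{scalar}). This gives
$$
a_k\le C\|T^{k-2\ell}\Delta_0^\ell u\|_k+Ca_{k-1}\le C\sum_{i<k}a_i .
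$$
Consequently $a_k\le Ca_0$ for every $k$.

Finally take $\zeta_1\in C_c^\infty(B(z,1/2))$ equal to $1$ on $B(z,1/3)$. By (\ref{leib}), $\|(1-\Delta_0)^l(\zeta_1u)\|_{L^2(m_0)}\le C\sum_{i\le2l}a_i$. So (\ref{sob}), applied to $R_0$, proves (\ref{goal}). \qed

\medskip
It follows that every solution $f$ in the sense of Section 2.2 is smooth and $\kappa$-harmonic. Indeed, $\int f\Delta_\kappa\varphi\,dm=0$ for all test functions $\varphi$. So the radial Dunkl mollifications of $f$ are $\kappa$-harmonic and converge to $f$ locally uniformly, as in the proof of \cite[Proposition 3.5]{JL}. By Theorem \ref{t-int} they converge with all derivatives.

\section{Some preparatory propositions}

From now on $\Omega$ is admissible.

\begin{proposition}\label{hm}
A function $g$ as in {\rm1.2} exists. For every such $g$, formula (\ref{riesz}) defines an invariant doubling measure on $\bd$, and
\begin{equation}\label{cfms}
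\omega(Q(\xi,r))\asymp r^{-2}m(B(\xi,r))\,g(x_{\xi,r}),\qquad|\nabla g|\le Cg/\delta\quad\hbox{on }\Omega\cap B(\xi,r).
\end{equation}
\end{proposition}

\begin{proof}
Let $g$ be given, and put $g_r=g(x_{\xi,r})$. The gradient bound follows from (P2) and Theorem \ref{t-int}.

By (P2) and Lemma \ref{curve}, $g\le C(r/\delta)^\lambda g_r$ on $\Omega\cap B(\xi,4r)$ for some $\lambda>0$. Let $t(x)=4r-|x-\xi|$, and let $x$ maximize $t^\lambda g$ on this ball. Suppose $\delta(x)\le\theta t(x)$, and let $\hat x\in\bd$ be nearest to $x$. Then $g\le2^\lambda g(x)$ on $B(\hat x,t(x)/4)$, and (P3) gives $g(x)\le C\theta^\beta g(x)$. This is false for small $\theta$. So $\delta(x)\ge ct(x)$, and therefore
\begin{equation}\label{carl}
g\le Cg_r\quad\hbox{on }B(\xi,3r).
\end{equation}

Test the equation with $\varphi^2(g-\varepsilon)_+$ and let $\varepsilon\to0$. This gives $\int\varphi^2|\nabla g|^2dm\le4\int g^2|\nabla\varphi|^2dm$. Testing with $\varphi\min\{1,(g-\varepsilon)_+/\varepsilon\}$ shows that the right side of (\ref{riesz}) is nonnegative for $\varphi\ge0$. So it defines an invariant measure carried by $\bd$. With a cut-off at scale $r$, the energy inequality and (\ref{carl}) give the upper bound for $\omega(Q(\xi,r))$.

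For the lower bound, let $f$ be the solution in $\cO(\xi,2r)$ with boundary data $g$. Then $g\le f\le Cg_r$, and $f\ge cg_r$ on $B(\xi,r)$ by (P2). By (P3) and (\ref{carl}), $f-g\ge cg_r/2$ on $B(\xi,\theta r)$ for a fixed small $\theta$. Hence (P1) gives
$$
c\,g_r^2\,r^{-2}m(B(\xi,r))\le\int|\nabla(f-g)|^2dm=-\int\nabla g\cdot\nabla(f-g)\,dm\le Cg_r\,\omega(Q(\xi,2r)).
$$
In the last step, $f-g$ is approximated in energy by Lipschitz functions supported in $\cO(\xi,2r)$ with values in $[0,Cg_r]$. Since $g_r\asymp g_{2r}$, we obtain (\ref{cfms}) and the doubling property.

It remains to construct $g$. If $\Omega$ is bounded, fix $x_0\in\Omega$ and solve the Dirichlet problem in $\Omega\setminus\overline{\cO(x_0,\delta(x_0)/2)}$, with data $0$ on $\bd$ and $1$ on the rest of the boundary. If $\Omega$ is unbounded, solve it in $\Omega\cap B(0,k)$ with data $\delta$, and normalize at $x_0$. By (P2), (P3) and (\ref{carl}), a subsequence converges locally uniformly on $\RR^n$ as $k\to\infty$. The limit has the required properties.
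\end{proof}

\begin{proposition}\label{nta}
A bounded invariant NTA domain is admissible, and $\omega$ is mutually absolutely continuous with classical harmonic measure $\omega_0$.
\end{proposition}

\begin{proof}
NTA domains are uniform. An exterior ball of radius $cr$ in $B(\xi,r)$, doubling and (P1) give (b).

Let $\xi\in\bd\cap\alpha^\perp$. For small $r$, the ball $B(\xi,r)$ contains an interior and an exterior point at distance at least $cr$ from $\alpha^\perp$. By symmetry we may take them on the same side. The segment joining them contains a boundary point at distance at least $cr$ from $\alpha^\perp$. So $\bd\cap\alpha^\perp$ has no density point for a doubling measure on $\bd$. It is therefore null for $\omega$ and $\omega_0$.

Near a point $\xi\in\bd$ off the walls, $\tilde g=W^{1/2}g$ satisfies $|\Delta\tilde g|\le\lambda^2\tilde g$ for some $\lambda$. Intersect $\Omega\times(-1,1)$ with a small ball about $(\xi,0)$. There $\tilde g(x)\cosh\lambda t$ is subharmonic and $\tilde g(x)\cos\lambda t$ is positive and superharmonic. Consider the two harmonic functions with the same boundary values as these. They are positive and vanish on the lateral boundary. By the boundary Harnack principle in the uniform domain $\Omega\times(-1,1)$ \cite{Ai}, both are comparable near $(\xi,0)$ to the classical Green function $g_0(x)$ of $\Omega$. Hence $g\asymp g_0$ near $\xi$. By (\ref{cfms}) and its classical case, $\omega\asymp\omega_0$ there.
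\end{proof}

Let $\Sigma_a(x)=\{\xi:x\in\Gamma_a(\xi)\}$. If $\hat x\in\bd$ is nearest to $x$, then
\begin{equation}\label{shadow}
Q(\hat x,(a-1)\delta(x))\subset\Sigma_a(x)\subset Q(\hat x,(a+1)\delta(x)).
\end{equation}
Put $d\Lambda=g\delta^{-2}dm$ on $\Omega\cap U$. By (\ref{cfms}) and Fubini's theorem, for $\eta\in\bd$ and $f\ge0$ vanishing outside $B(\eta,2s)$,
\begin{equation}\label{fub}
\int f\,d\Lambda\asymp\int_{Q(\eta,2(a+1)s)}\int_{\Gamma_a(\xi)}f\,d\nu\,d\omega(\xi).
\end{equation}
Since $m$ is doubling,
\begin{equation}\label{layer}
\nu\{x\in\Gamma_a(\xi):\ s\le\delta(x)<2s\}\le C\qquad(s>0).
\end{equation}
If $x\in\Gamma_2(\xi)$ and $|\ip\alpha x|>4\delta(x)$, then $\delta(x)<|\ip\alpha\xi|\asymp|\ip\alpha x|$. Summing a geometric series, we get
\begin{equation}\label{far}
\int_{\Gamma_2(\xi)\cap\{|\ip\alpha x|>4\delta\}}\frac{\delta}{|\ip\alpha x|}\,d\nu\le C.
\end{equation}

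\begin{proposition}\label{ap}
Let $\mu$ be a doubling measure on $\bd$, and let $f\ge0$ be a locally bounded Borel function on $\Omega$. Let $Y_a^h(\xi)$ denote either $\sup_{\Gamma_a^h(\xi)}f$ or $(\int_{\Gamma_a^h(\xi)}f\,d\nu)^{1/2}$.

{\rm(i)} For $\mu$-almost every $\xi$, if $Y_a^h(\xi)$ is finite for some $a,h$, then it is finite for all $a$ and all $h<\infty$.

{\rm(ii)} $\|Y_a\|_{L^p(\mu)}\asymp\|Y_b\|_{L^p(\mu)}$ for $a,b>1$ and $0<p<\infty$.
\end{proposition}

\begin{proof}
The functions $Y_a^h$ are lower semicontinuous, and their finiteness does not depend on $h<\infty$. Let $a<b$. For a Borel set $F$, let $F^h$ consist of the $\xi$ with $\mu(Q(\xi,s)\setminus F)\le\varepsilon\mu(Q(\xi,s))$ for all $s<2bh$. If $\varepsilon$ is small, (\ref{shadow}) gives $\mu(\Sigma_a(x)\cap F)\ge c\mu(\Sigma_b(x))$ for $\xi\in F^h$ and $x\in\Gamma_b^h(\xi)$. In the two cases this yields, respectively,
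$$
\sup_{F^h}Y_b^h\le\sup_FY_a^{ah},\qquad\int_{F^h}(Y_b^h)^2d\mu\le C\int_F(Y_a^{ah})^2d\mu.
$$
Almost every point of $F$ lies in $F^h$ for small $h$. Taking for $F$ the bounded pieces of $\{Y_a^1\le k\}$ proves (i).

For (ii) take $h=\infty$ and $F=\{Y_a\le\lambda\}$. The maximal theorem gives $\mu(\bd\setminus F^\infty)\le C\mu(\bd\setminus F)$. Integration in $\lambda$ settles the first case for all $p$, and the second for $p<2$. For $p\ge2$, use duality and the inequality $\int Y_b^2\varphi\,d\mu\le C\int Y_a^2M_\mu\varphi\,d\mu$, which follows from (\ref{shadow}). Here $M_\mu$ is the Hardy--Littlewood maximal operator of $\mu$.
\end{proof}

\begin{proposition}\label{pt}
For $a>1$ there are $b$ and $C$ such that, for $\kappa$-harmonic $u$ and $Z_a^hu(\xi)=\sup_{\Gamma_a^h(\xi)}\delta|\cD u|$:

{\rm(i)} $A_a^hu+Z_a^hu\le C(\tA_b^{bh}u+J_b^{bh}u)\le2CA_b^{bh}u$;

{\rm(ii)} $Z_a^hu\le C(N_b^{bh}u+J_b^{bh}u)$;

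{\rm(iii)} $\kappa(\alpha)\delta(x)|d_\alpha u(x)|\le CJ_b^{bh}u(\xi)$ if $x\in\Gamma_a^h(\xi)$ and $|\ip\alpha x|>8\delta(x)$;

{\rm(iv)} $J_2u(\xi)\le C\min\{\sum_{\sigma\in G}N_2^hu(\sigma\xi),\ \sum_{\sigma\in G}\tA_b^hu(\sigma\xi)\}$ with $h=b(1+|\xi|)$.
\end{proposition}

\begin{proof}
Let $B=B(x,\delta(x)/2)$. Theorem \ref{t-int} gives $\delta(x)|\nabla u(x)|\le C\sup_B|u|$. We claim also that
\begin{equation}\label{grad}
|\nabla u(x)|^2\le C\int_B|\nabla u|^2d\nu .
\end{equation}
Let $y$ maximize $\dist(\cdot,\partial B)^\lambda|\nabla u|$ on $B$, where $2\lambda$ is a doubling exponent of $m$, and put $t=\dist(y,\partial B)$. Then $|\nabla u|\le2^\lambda|\nabla u(y)|$ on $B(y,t/2)$. Theorem \ref{t-int}, applied to $u-u(y)$, gives $t|\nabla^2u|\le C|\nabla u(y)|$ on $B(y,t/4)$. So $|\nabla u|\ge|\nabla u(y)|/2$ on $B(y,ct)$. This ball has $\nu$-measure at least $c(t/\delta(x))^{2\lambda}$, and (\ref{grad}) follows from the choice of $y$.

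If $|\ip\alpha x|>8\delta(x)$, then $4\delta(y)<|\ip\alpha y|\asymp|\ip\alpha x|$ for $y\in B$. Theorem \ref{t-int}, applied to $u-\sigma_\alpha u$, gives $\kappa(\alpha)|d_\alpha u(x)|^2\le C\int_B(\cJ u)^2d\nu$.

If $|\ip\alpha x|\le8\delta(x)$, then $|d_\alpha u(x)|\le C\sup_\gamma|\nabla u|$, where $\gamma$ joins $x$ to $\sigma_\alpha x$ as in Lemma \ref{curve}. On $\gamma$ we have $|y-x|\le C\delta(x)$ and $\delta(y)\asymp\delta(x)$. These bounds and Fubini's theorem prove (i)--(iii).

For (iv), let $x\in\Gamma_2(\xi)$ and $|\ip\alpha x|>4\delta(x)$. Then $|x-\xi|<3|\xi|$, so $|u(x)-u(\sigma_\alpha x)|\le N_2^hu(\xi)+N_2^hu(\sigma_\alpha\xi)$. By (\ref{grad}) and Lemma \ref{curve} with $\varrho=\dist(\cdot,\{\xi,\sigma_\alpha\xi\})$, this difference is also at most
$$
C\log\big(|\ip\alpha x|/\delta(x)\big)\,\big(\tA_b^hu(\xi)+\tA_b^hu(\sigma_\alpha\xi)\big).
$$
Now use (\ref{far}).
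\end{proof}

\section{The proofs of Theorems \ref{t-inv} and \ref{t-gen}}

The plan is to extend $u$ from a sawtooth region to a function which varies slowly outside it. One Green formula for this extension then gives all three implications.

\subsection{A Green formula with a non-invariant cut-off}

Fix $a\ge2$, a ball $Q=Q(\xi_0,r)$, a nonempty set $F\subset Q$, and $0<\varepsilon<r$. No constant below depends on $\varepsilon$. Put $K=\max\{20,a+1,3M_1\}$, $\vartheta(t)=\min\{1,(2-t)_+\}$, and
$$
\varrho=\dist(\cdot,F)+\varepsilon,\qquad
\Psi=\vartheta\Big(\frac{\varrho}{K\delta}\Big),\qquad
\cT=\{x\in\Omega:\ \varrho\le2K\delta,\ |x-\xi_0|\le30r\},
$$
with $\Psi=0$ off $\Omega$. Note that $\varrho\ge\delta$. The set $\cT$ is compact in $\Omega$ and contains $x_{\xi_0,r}$ and $x_{\xi_0,3r}$. For $\xi\in F$ we have $\Psi=1$ on $\Gamma_a^r(\xi)\cap\{\delta\ge\varepsilon\}$, and this set lies in $\cT$.

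Choose $K'=K'(K,M)$ so large that $\cT^*=\bigcup_{\xi\in F}\Gamma_{K'}^{K'r}(\xi)$ has two properties:

\begin{itemize}
\item[(T1)] it contains the curves of Lemma \ref{curve} which join points of $\cT$;
\item[(T2)] for each $\xi\in\bd$, the set $\cT\cap\Gamma_2(\xi)$ lies in a single cone $\Gamma_{K'}^{K'r}(\xi')$ with $\xi'\in F$.
\end{itemize}

For (T2), take $\xi'\in F$ with $|\xi-\xi'|\le\varrho(\xi)$. Then $|x-\xi'|\le4\delta(x)+\varrho(x)$ on $\Gamma_2(\xi)$.

For $\eta\in Q(\xi_0,12r)$ and $0<s\le8r$ put
$$
\phi=\phi_{\eta,s}=\vartheta\Big(\frac{|x-\eta|}s\Big),\qquad\chi=\Psi\phi,\qquad
e=\Big(\delta|\cD\Psi|+(1-\Psi)\frac\delta\varrho+\frac\delta s\Big){\bf1}_{\Omega\cap B(\eta,2s)}.
$$
Then $\chi$ is Lipschitz and supported in $\cT$, and $\delta|\cD\chi|\le Ce$ on $B(\eta,2s)$.

\begin{lemma}\label{cut}
$\int_{\Gamma_2(\xi)}e\,d\nu\le C$ for every $\xi\in\bd$.
\end{lemma}

\begin{proof}
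We use (\ref{layer}) throughout. The term $\delta/s$ gives a geometric series. If $x\in\Gamma_2(\xi)$ and $\Psi(x)<1$, then $K\delta(x)<\varrho(x)\asymp\varrho(\xi)$. So the middle term also gives a geometric series.

Since $\varrho$ is Lipschitz and $\delta$ is Lipschitz and invariant, $\delta|\cD\Psi|\le C$. On $\Gamma_2(\xi)$, the gradient $\nabla\Psi$ vanishes unless $\delta\asymp\varrho(\xi)$. If $|\ip\alpha x|\le4\delta(x)$, then $x$ and $\sigma_\alpha x$ both lie within $8\delta(x)$ of $\xi$. In that case $d_\alpha\Psi(x)=0$ unless $(K-8)\delta(x)\le\varrho(\xi)\le(2K+8)\delta(x)$. So these terms involve a bounded number of dyadic scales.

If $|\ip\alpha x|>4\delta(x)$, use $|d_\alpha\Psi|\le1/|\ip\alpha x|$ and (\ref{far}).
\end{proof}

Let $u$ be $\kappa$-harmonic in $\Omega$, and let $\Phi$ be $C^2$ on an open interval containing $u(\cT^*)$. With $\chi_\alpha=\min\{\chi,\sigma_\alpha\chi\}$, set
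$$
I_\Phi=\int g\chi\,\Phi''(u)|\nabla u|^2dm+\sum_{\alpha\in R_+}\kappa(\alpha)\int g\chi_\alpha\,d_\alpha u\;d_\alpha(\Phi'(u))\,dm .
$$

\begin{lemma}\label{green}
If $v$ is locally Lipschitz on $\RR^n$ and $v=\Phi(u)$ on $\cT$, then
$$
\Big|\int v\phi\,d\omega-I_\Phi\Big|\le C\int_{B(\eta,2s)}\Big[\big(\varrho|\nabla v|+{\bf1}_{\cT}\,\delta|\Phi'(u)||\cD u|\big)e+|v|\frac\delta s\Big]d\Lambda .
$$
\end{lemma}

\begin{proof}
Apply (\ref{riesz}) to $v\phi$. This gives
$$
\int v\phi\,d\omega+\int\nabla v\cdot\nabla(g\chi)\,dm
=\int_\Omega\big[g\nabla v\cdot\nabla\chi-(1-\Psi)\phi\,\nabla g\cdot\nabla v-v\nabla g\cdot\nabla\phi\big]dm .
$$
Since $|\nabla g|\le Cg/\delta$ and $\delta\le\varrho$, the right side has the stated bound.

Next apply (\ref{weak}) to $u$ and $g\chi\Phi'(u)$. In the term belonging to $\alpha$, write $\chi=\chi_\alpha+(\chi-\sigma_\alpha\chi)_+$. The functions $g$, $\chi_\alpha$, $d_\alpha u$ and the measure $m$ are $\sigma_\alpha$-invariant. Hence
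$$
\int\nabla v\cdot\nabla(g\chi)\,dm+I_\Phi
=-2\sum_{\alpha\in R_+}\kappa(\alpha)\int g\,\Phi'(u)\,d_\alpha u\,\frac{(\chi-\sigma_\alpha\chi)_+}{\ip\alpha x}\,dm .
$$
The last integrands vanish where $\chi=0$, and their weighted sum is at most $Cg|\Phi'(u)||\cD u||\cD\chi|$ in absolute value. Subtracting the two identities proves the lemma.
\end{proof}

\begin{lemma}\label{ext}
Suppose $\delta|\Phi'(u)||\cD u|\le C$ on $\cT^*$. Then $\Phi(u)|_{\cT}$ has an extension $w$ to $\RR^n$, with the same infimum and supremum, such that
\begin{equation}\label{jlip}
|w(x)-w(y)|\le Cj(x,y),\qquad j(x,y)=\log\Big(1+\frac{|x-y|}{\min\{\varrho(x),\varrho(y)\}}\Big).
\end{equation}
In particular $\varrho|\nabla w|\le C$. For all $(\eta,s)$ as above,
\begin{gather}
\int_{B(\eta,2s)}\big(1+|w-w(x_{\eta,s})|\big)^2\,\frac\delta s\,d\Lambda\le C\omega(Q(\eta,s)),\label{log}\\
\Big|\int\big(w-w(x_{\eta,s})\big)\phi\,d\omega-I_\Phi\Big|\le C\omega(Q(\eta,s)).\label{mv}
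\end{gather}
\end{lemma}

\begin{proof}
Since $\varrho$ is $1$-Lipschitz,
$$
1+\frac{|x-z|}{\varrho(x)}\le\Big(1+\frac{|x-y|}{\varrho(x)}\Big)\Big(1+\frac{|y-z|}{\varrho(y)}\Big),
$$
so $j$ is a metric on $\RR^n$. By (T1) and Lemma \ref{curve}, $\Phi(u)$ is Lipschitz on $\cT$ for this metric. Take its McShane extension and truncate it. This gives (\ref{jlip}).

On $\Omega\cap B(\eta,2s)$, (\ref{jlip}) gives $|w-w(x_{\eta,s})|\le C\log(2+s/\delta)$. So (\ref{log}) follows from (\ref{fub}) and (\ref{layer}). For (\ref{mv}), apply Lemma \ref{green} to $\Phi-w(x_{\eta,s})$ and $v=w-w(x_{\eta,s})$. Then use (\ref{fub}), Lemma \ref{cut} and (\ref{log}).
\end{proof}

\subsection{Three consequences}

\begin{proposition}\label{loc}
For $a\ge2$ there are $b$ and $C$ such that, for every $\kappa$-harmonic $u$ and every $Q=Q(\xi_0,r)$,
\begin{align}
\int_{Q\cap\{N_b^{br}u+J_b^{br}u\le1\}}(\tA_a^ru)^2\,d\omega&\le C\omega(Q),\label{AN}\\
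\int_{Q\cap\{A_b^{br}u\le1\}}\big(\osc_{\Gamma_a^r(\xi)}u\big)^2\,d\omega(\xi)&\le C\omega(Q).\label{NA}
\end{align}
\end{proposition}

\begin{proof}
In each case let $F$ be the set of integration. Take $b\ge K'$ from Proposition \ref{pt} for the aperture $K'$. Then $\delta|\cD u|\le C$ on $\cT^*$. Let $w$ be the extension of $u|_{\cT}$ given by Lemma \ref{ext} with $\Phi(t)=t$.

{\it Proof of (\ref{AN}).} Here $|w|\le1$. Apply Lemma \ref{green} with $\Phi(t)=t^2$, $v=w^2$ and $(\eta,s)=(\xi_0,2r)$. With (\ref{fub}) and Lemma \ref{cut} it gives
$$
2\int\chi\delta^2|\nabla u|^2d\Lambda\le I_\Phi\le C\omega(Q).
$$
Let $\varepsilon\to0$ and use (\ref{fub}) again.

{\it Proof of (\ref{NA}).} We may assume $u(x_{\xi_0,r})=0$. Let $f=|w|{\bf1}_{Q(\xi_0,2r)}$, which is bounded. Outside $B(\xi_0,2r)$ we have $\varrho\ge r$. So (\ref{jlip}) gives $|w|\le f+C$ on $Q(\xi_0,30r)$.

For $\Phi(t)=t$ we have $I_\Phi=0$. Thus (\ref{mv}) gives $|w(x_{\eta,s})|\le C(M_\omega f(\eta)+1)$. By (\ref{jlip}),
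\begin{equation}\label{max}
\sup_{\Gamma_a^{8r}(\eta)}|w|\le C\big(M_\omega f(\eta)+1\big),\qquad\eta\in Q(\xi_0,12r).
\end{equation}

Now take $\Phi(t)=t^2$, $v=w^2$ and $(\eta,s)=(\xi_0,2r)$. By (\ref{fub}) and (T2),
$$
I_\Phi\le2\int\chi\delta^2|\cD u|^2d\Lambda\le C\omega(Q).
$$
Since $|w(x_{\xi_0,2r})|\le C$, Lemma \ref{green} and (\ref{log}) give
$$
\int f^2d\omega\le C\omega(Q)+C\int|w|e\,d\Lambda .
$$
By (\ref{fub}), Lemma \ref{cut} and (\ref{max}), the last integral is at most
$$
C\int_{Q(\xi_0,12r)}(M_\omega f+1)\,d\omega\le C\omega(Q)^{1/2}\|f\|_{L^2(\omega)}+C\omega(Q).
$$
Hence $\int f^2d\omega\le C\omega(Q)$. For $\xi\in F$ we have $w=u$ on $\Gamma_a^r(\xi)\cap\{\delta\ge\varepsilon\}$. So (\ref{NA}) follows from (\ref{max}) and the maximal theorem on letting $\varepsilon\to0$.
\end{proof}

\begin{proposition}\label{one}
Let $u$ be $\kappa$-harmonic. Then $u$ is non-tangentially bounded at almost every point $\xi$ at which it is non-tangentially bounded below and $Ju(\xi)<\infty$.
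\end{proposition}

\begin{proof}
By Proposition \ref{ap} we may assume the hypotheses for all apertures. It suffices to treat the points $\xi$ for which $\{\alpha\in R:\ip\alpha\xi=0\}$ is a given set $R_0$. Their stabilizer $G_0$ is generated by the reflections in $R_0$, and it preserves the cones at $\xi$. Since $u$ is bounded below on these cones, it is enough to bound $\bar u=\sum_{\sigma\in G_0}\sigma u$ from above.

For $\alpha\in R_0$ we have $d_\alpha\bar u=0$. For $\alpha\notin R_0$, Proposition \ref{pt}(iii) shows that $\kappa(\alpha)\delta\,d_\alpha\bar u$ is bounded near $\xi$ in each cone. By (\ref{lap}), so is $\delta L\bar u$.

Take $a=2$ and $b=4K'$. After a countable decomposition we may assume that the points form a Borel set $F\subset Q(\xi_0,r)$ with $\xi_0\in F$, and that $f=\bar u+{\rm const}$ satisfies
\begin{equation}\label{hyp}
f\ge1,\qquad\delta|Lf|+\delta\sum_{\alpha\in R_+}\kappa(\alpha)|d_\alpha f|\le C\qquad\hbox{on }\bigcup_{\xi\in F}\Gamma_b^{br}(\xi).
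\end{equation}
We may also assume that $br$ is very small compared with $1$ and with all $|\ip\alpha{\xi_0}|$, $\alpha\notin R_0$. Then the distinct images of $B_0=B(\xi_0,2br)$ under $G$ are disjoint. So a $G_0$-invariant function on $B_0$ may be regarded as an invariant function on their union.

Let $\xi\in F$, $x\in\Gamma_{K'}^{K'r}(\xi)$ and $t=\delta(x)$. The $G_0$-invariant function $q=|\cdot-\xi|^2$ satisfies $Lq\ge n$ on $B_0$, and $q\le Ct^2$ on $B(x,t/2)$. Let $h$ be the solution in $\cO(x,t/2)$ with boundary data given by $f|_{B_0}$. Comparison with the subsolutions $\pm f+Cq/t$ gives $|f-h|\le Ct$ on $B(x,t/2)$. Also $h\ge1$. By (P2), $f\le Cf(x)$ on $B(x,t/4)$. Theorem \ref{t-int} and (\ref{hyp}) now give
$$
\delta|\cD f|\le Cf\quad\hbox{on }\cT^*.
$$

So Lemma \ref{ext} applies to $f$ with $\Phi=\log$, and gives an extension $w\ge0$. The reflection terms in $I_\Phi$ vanish, because $d_\alpha f=0$ for $\alpha\in R_0$ and $\chi_\alpha=0$ for $\alpha\notin R_0$. On $B(\xi_0,6r)$ consider the positive measure
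$$
d\tau=w\,d\omega+g\Psi|\nabla\log f|^2dm .
$$
If $B(\eta,2s)\subset B(\xi_0,6r)$, then (\ref{mv}) says
$$
\Big|\int\phi_{\eta,s}\,d\tau-w(x_{\eta,s})\int\phi_{\eta,s}\,d\omega\Big|\le C\omega(Q(\eta,s)).
$$
The choice $(\eta,s)=(\xi_0,3r)$ shows that $\tau(B(\xi_0,3r))$ is bounded independently of $\varepsilon$. For $\eta\in F$, the choices $s\le r$ and (\ref{jlip}) show that
$$
\sup_{\Gamma_2^r(\eta)\cap\{\delta\ge\varepsilon\}}\log f\le C+C\sup_{s\le r}\frac{\tau(B(\eta,2s))}{\omega(Q(\eta,s))}.
$$
By Vitali's covering lemma, for large $\lambda$ the left side exceeds $\lambda$ only on a subset of $F$ of measure at most $C/\lambda$. Let $\varepsilon\to0$ and then $\lambda\to\infty$.
\end{proof}

\subsection{Completion of the proofs}

By Proposition \ref{ap}, every hypothesis may be assumed for all apertures.

\begin{proof}[Proof of Theorem \ref{t-gen}]
Clearly (i) implies (ii).

Assume (ii). By Proposition \ref{one}, $u$ is non-tangentially bounded almost everywhere on $E$. Applying (\ref{AN}) to $u/k$ for $k=1,2,\dots$ shows that $\tA u<\infty$ almost everywhere on $E$. Proposition \ref{pt}(i) gives (iii).

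Assume (iii). Then $Ju<\infty$, since $\cJ u\le|\cD u|$. We may take $E$ bounded. Fix $a\ge2$, and let $o(\xi)=\lim_{r\to0}\osc_{\Gamma_a^r(\xi)}u$. Cover $E$ by balls $Q(\xi_j,r)$ with bounded overlap, and apply (\ref{NA}) to $u/\gamma$, where $\gamma>0$. This gives
$$
\int_{E\cap\{A_b^{br}u\le\gamma\}}o^2\,d\omega\le C\gamma^2,
$$
with $C$ independent of $\gamma$ and of small $r$. As $r\to0$, the sets of integration increase to almost all of $E$. Letting $\gamma\to0$, we get $o=0$ almost everywhere on $E$. Since $a$ is arbitrary, (i) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-inv}]
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) and (iv)$\Rightarrow$(v) are trivial, and (iv)$\Rightarrow$(i) is part of Theorem \ref{t-gen}. Since $E$ and $\omega$ are invariant, each hypothesis holds on the whole orbit of almost every $\xi\in E$.

Assume (iii). The function $\bar u=\sum_{\sigma\in G}\sigma u$ satisfies (iii), and $J\bar u=0$. By Theorem \ref{t-gen} it converges almost everywhere on $E$. Each of its summands is bounded below, so (ii) holds.

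Under (ii) or (v), Proposition \ref{pt}(iv) gives $Ju<\infty$ almost everywhere on $E$. Then (iv) follows from Theorem \ref{t-gen} in the first case, and from Proposition \ref{pt}(i) in the second.
\end{proof}

\section{The proofs of Theorem \ref{t-lp} and Corollary \ref{c-half}}

\begin{lemma}\label{good}
Let $H$ and $f_r$, $0<r\le r_1<\infty$, be nonnegative Borel functions on $\bd$, with $f=f_{r_1}$ lower semicontinuous. Suppose that for some $C_0\ge1$ and all $r\le r_1$:

{\rm(a)} $\omega\{\xi\in Q:\ f_r>\lambda,\ H\le\gamma\lambda\}\le C_0\gamma^2\omega(Q)$ for all $Q=Q(\xi_0,r)$ and $\lambda,\gamma>0$;

{\rm(b)} $f(\xi)\le C_0(f_r(\xi)+f(\eta)+H(\xi))$ whenever $|\xi-\eta|\le2r$.

\noindent Then $\|f\|_{L^p(\mu)}\le C\|H\|_{L^p(\mu)}$ for $\mu\in A_\infty(\omega)$ and $0<p<\infty$, with $C$ independent of $r_1$.
\end{lemma}

\begin{proof}
Let $O=\{f>\lambda\}$. By Vitali's lemma, $O$ is covered by balls $Q_j=Q(\xi_j,s_j)$ with $s_j=\min\{r_1,\dist(\xi_j,\bd\setminus O)\}$, whose fifths are disjoint and lie in $O$. Suppose $\xi\in Q_j$, $f(\xi)>3C_0\lambda$ and $H(\xi)\le\lambda$. Then $f_{s_j}(\xi)>\lambda$. This is trivial if $s_j=r_1$, and follows from (b) otherwise.

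For $t\ge r_1$, the measure $d\mu_t=e^{-|\xi|/t}d\mu$ is finite. Its density varies by a factor of at most $e^2$ on each $Q_j$. So (a) and the $A_\infty$ condition give, for $\gamma\le1$,
$$
\mu_t\{f>3C_0\lambda,\ H\le\gamma\lambda\}\le C\gamma^{2\theta}\mu_t\{f>\lambda\}.
$$
Multiply by $\lambda^{p-1}$ and integrate over $(0,\lambda_0)$. The resulting integrals are finite. For small $\gamma$ the right side can therefore be absorbed. Let $\lambda_0\to\infty$ and then $t\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-lp}]
By Proposition \ref{ap}(ii), apertures do not matter. We take $a>M_1$ large and $b$ much larger, and apply Lemma \ref{good} twice.

First let $f_r(\xi)=\osc_{\Gamma_a^r(\xi)}u$ and $H=A_bu$. Condition (a) follows from (\ref{NA}), applied to $u/\gamma\lambda$. For (b), let $x\in\Gamma_a^{r_1}(\xi)$ and $s=\max\{r,|x-\xi|\}$. The point $x_{\eta,s}$ lies in $\Gamma_a^{r_1}(\eta)$ and in $\Gamma_{3M_1}(\xi)$. By Lemma \ref{curve} and Proposition \ref{pt}(i),
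$$
|u(x)-u(x_{\eta,s})|\le f_r(\xi)+CH(\xi).
$$
Here one passes through $x_{\xi,r}$ if $|x-\xi|<r$. This proves (b).

Next let $H=N_bu+J_bu$ and
$$
f_r(\xi)^2=\int_\Omega k_r(\xi,x)\,\delta^2|\nabla u|^2d\nu,\qquad
k_r(\xi,x)=\vartheta\Big(\frac{|x-\xi|}{a\delta(x)}\Big)\vartheta\Big(\frac{2|x-\xi|}r\Big).
$$
Then $\tA_a^{r/2}u\le f_r\le\tA_{2a}^ru$, so (a) follows from (\ref{AN}). For $|x-\xi|\le r/2$ we have $k_{r_1}(\xi,x)=k_r(\xi,x)$. At the other points where $k_{r_1}(\xi,x)>0$, we have $\delta(x)\ge r/4a$ and $k_{r_1}(\xi,x)\le k_{r_1}(\eta,x)+Cr/\delta(x)$. So (b) follows from (\ref{layer}) and Proposition \ref{pt}(ii).

If $\Omega$ is unbounded, let $r_1\to\infty$. If $\Omega$ is bounded, fix a small $r_1$. The rest of each cone then consists of boundedly many dyadic scales, and contributes at most $CH$. In both cases we obtain
\begin{gather}
\big\|\osc_{\Gamma_a(\cdot)}u\big\|_{L^p(\mu)}\le C\|A_au\|_{L^p(\mu)},\label{g1}\\
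\|\tA_au\|_{L^p(\mu)}\le C\big(\|N_au\|_{L^p(\mu)}+\|J_au\|_{L^p(\mu)}\big).\label{g2}
\end{gather}

Suppose the right side of (\ref{g1}) is finite. We find $c$ with $N_a(u-c)\le\osc_{\Gamma_a(\cdot)}u$ everywhere. If $\Omega$ is bounded, some point lies in all the cones, and we take the value of $u$ there. Otherwise choose $\xi_0$ at which the oscillation is finite, and let $c$ be a limit point of $u(x_{\xi_0,k})$ as $k\to\infty$. This works because the points $x_{\xi_0,k}$ eventually lie in each $\Gamma_a(\xi)$.

The first assertion now follows from (\ref{g1}), from $J_au\le A_au$, and from (\ref{g2}) for $u-c$ together with Proposition \ref{pt}(i). If $\mu$ is invariant, Proposition \ref{pt}(iv) bounds $\|J_au\|_{L^p(\mu)}$ both by $C\|N_a(u-c)\|_{L^p(\mu)}$ and by $C\|\tA_au\|_{L^p(\mu)}$. This gives the second assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c-half}]
Let $\tau_x$ denote Dunkl translation on $\RR^d$. Let $\psi$ be smooth and radial, with ${\bf1}_{B(0,1/2)}\le\psi\le{\bf1}_{B(0,1)}$. By \cite[Proposition 5.3]{JL}, $S^\psi_{a,h}\le S_{a,h}\le S^\psi_{2a,h}$, where
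$$
(S^\psi_{a,h}u)^2(\xi)=2\int_0^h\!\!\int_{\RR^d}|\cD u(t,y)|^2\,(\tau_{-\xi/ay}\psi)(t/ay)\,y^{1-d-2|\kappa|}\,d\omega(t)\,dy
$$
and $|\kappa|=\sum_{R_+}\kappa(\alpha)$.

The function $(\tau_{-x}\psi)(t)$ is nonnegative and vanishes for $t\notin\cO(x,1)$. It is at most $C/\omega(Q(x,1))$, by comparison with a Gaussian and the heat kernel bound in \cite{ADH}. It is at least $c/\omega(Q(x,1))$ for $|t-x|<c$, by \cite[Lemma 6.4]{JL}. By homogeneity there are $1<a'<b$ with
$$
cA_{a'}^hu(\xi)\le S_{a,h}u(\xi)\le C\sum_{\sigma\in G}A_b^{bh}u(\sigma\xi),\qquad0<h\le\infty.
$$
Now apply Theorems \ref{t-inv}--\ref{t-lp} and Proposition \ref{ap}.
\end{proof}

\section{The proof of Theorem \ref{t-ex}}

Write $z=x_1+ix_2$, and let $\sigma$ change the sign of $x_1$. Then
$$
\Delta_\kappa=\Delta+2x_1^{-1}\partial_1-x_1^{-2}(1-\sigma).
$$
If $h$ is harmonic and odd in $x_1$, then $h/x_1$ is $\kappa$-harmonic. So is $D_1(h/x_1)=\partial_1(h/x_1)$.

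For $\zeta$ with $\zeta_1={\rm Re}\,\zeta>0$, put $p={\rm Re}\,(z-\zeta)^{-1}$ and $q=\zeta_1^{-1}p-\partial_1p$. The kernel
$$
k(z,\zeta)=2\zeta_1\Big[\frac{q-\sigma q}{x_1}+\partial_1\frac{p-\sigma p}{x_1}\Big]
$$
is $\kappa$-harmonic in $z\ne\zeta,\sigma\zeta$. The terms without $\sigma$ add up to $2(x_1-\zeta_1)p/x_1^2$. Therefore
\begin{equation}\label{ker}
k(z,\zeta)=x_1^{-2}k_0(z-\zeta)+k_1(z,\zeta),\qquad k_0(z)=\cos(2\arg z),
\end{equation}
where $k_1$ is smooth for $x_1>0$, $\zeta_1>0$.

\medskip
{\it A Cantor set.} Let $0<t\ll\beta\ll1$. For $j=1,2,3$ put $p_j=j\beta$ and $p_{3+j}=1+i+ij\beta$. Let $\cK\subset B(0,2)$ be the attractor of the six maps $S_j(z)=p_j+tz$, and let $\pi$ be its natural probability measure. Then $\pi(B(z,r))\le Cr^s$, where $s=\log6/\log(1/t)<1$. Set
$$
\tau=\sum_{j\le3}(S_j)_*\pi-\sum_{j\ge4}(S_j)_*\pi,\qquad v=k_0*\tau .
$$
For $j\ne l$, the number $k_0(p_j-p_l)$ equals $1$ if $j,l\le3$, equals $-1$ if $j,l\ge4$, and is $O(\beta)$ otherwise. At a point of $S_j\cK$, the piece $S_j\cK$ itself contributes at least $-1$ to $v$. The two other pieces of its group contribute nearly $2$, and the other group nearly $0$. So $v\ge1/2$ on $\cK$, if first $\beta$ and then $t$ is small.

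Since $\tau$ has total mass zero,
\begin{equation}\label{decay}
|z||v(z)|+|z|^2|\nabla v(z)|\le C_1\qquad(|z|\ge3)
\end{equation}
with an absolute constant $C_1$. The growth bound for $\pi$ shows that $v$ is H\"older continuous of order $s$, and that $|\nabla v|\le C\dist(\cdot,\cK)^{s-1}$.

For a word $I$ in $\{1,\dots,6\}$, let $S_I$ be the corresponding composition. Put
$$
\tau_l=\sum_{|I|=l}(S_I)_*\tau,\qquad v_l=k_0*\tau_l=\sum_{|I|=l}v\circ S_I^{-1}.
$$
Let $\xi\in S_I\cK$ with $|I|=l$. At most $6^j$ words $I'$ of length $l$ first differ from $I$ in position $l-j+1$, and for these $|S_{I'}^{-1}\xi|\ge\beta t^{-j}/2$. By (\ref{decay}), all words other than $I$ together contribute at most $2C_1\beta^{-1}\sum_{j\ge1}(6t)^j$ in absolute value. We fix $t$ so small that this is at most $1/4$. Then
$$
1/4\le v_l\le7\quad\hbox{on }\cK.
$$

Now let $\xi\in\cK$, $\delta=\dist(z,\cK)$, $|z-\xi|<a\delta$ and $\rho=\delta/t^l$. For $\lambda\ge1$ there are $O(\lambda^s)$ words of length $l$ with $|S_I^{-1}z|\le\lambda$. Summing the bounds for $v$ over dyadic $\lambda$ gives
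\begin{align*}
\delta|\nabla v_l(z)|+|v_l(z)-v_l(\xi)|&\le C\rho^s\quad\hbox{if }\rho\le1,\\
\delta|\nabla v_l(z)|+|v_l(z)|&\le C\rho^{s-1}\quad\hbox{if }\rho\ge1.
\end{align*}
Hence, when $\delta\asymp t^j$ with $j\ge1$, the function $V=\sum_{l\ge1}v_l/l$ satisfies
\begin{equation}\label{V}
\delta|\nabla V(z)|\le C/j,\qquad\tfrac14\log j-C\le V(z)\le7\log j+C.
\end{equation}

\medskip
{\it The domain and the function.} Let $E=\cK+4$ and $\Omega=B(0,10)\setminus(E\cup\sigma E)$. Near $E$ and $\sigma E$, this domain is a tree of similar copies of one disc with six round holes. Points in the same or adjacent pieces are joined within those pieces, and other points are joined along the tree. This gives condition (a) of Definition \ref{adm}. Condition (b) is clear on the outer circle. On $E\cup\sigma E$ it follows by self-similarity, since $W\asymp1$ there and $\pi$ has finite logarithmic energy. So $\Omega$ is admissible. Since $E$ is relatively open in $\bd$, we have $\omega(E)>0$.

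Define
$$
u(z)=\sum_{l\ge1}\frac1l\int k(z,\zeta+4)\,d\tau_l(\zeta).
$$
For a Lipschitz function $\varphi$ on $\cK$ we have $|\int\varphi\,d\tau_l|\le C(6t)^l\|\varphi\|_{\rm Lip}$. So the series converges in $C^\infty(\Omega)$, and $u$ is $\kappa$-harmonic. By the same bound and (\ref{ker}), $u(z)-x_1^{-2}V(z-4)$ is smooth in a neighbourhood of $E$.

By (\ref{V}), $u\to+\infty$ in every cone with vertex in $E$. In such a cone $\delta|\nabla u|\le C/j$ when $\delta\asymp t^j$. So (\ref{layer}) gives $(\tA_a^1u)^2\le C\sum_jj^{-2}<\infty$ on $E$. \qed

\end{document}
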